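\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{{\mathrm{new}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}

\title{A Deterministic Linear Program Solver\\ without a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear program $\min_{Ax=b,\,x\ge0}c^\top x$ with $n$ variables can be solved in about the time $O(n^\omega)$ currently needed to multiply two $n\times n$ matrices. Cohen, Lee and Song [STOC'19] showed this with a randomized algorithm. Van den Brand [SODA'20] gave a deterministic one, which reaches relative accuracy $\delta$ in $O(n^\omega\log^2(n)\log(n/\delta))$ time. Both proofs, and the later simplification by Lee and Vempala, analyze an inexact gradient descent on a soft-max potential. We give a short, self-contained proof of the deterministic theorem that uses no potential function. It also removes the factor $\log^2 n$.

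The proof rests on a different choice of Newton step. We clip the deviation from the central path to a small cube. The part that sticks out of the cube is sparse, and we correct it at once. The part inside may be dense, and we correct it in equal installments, so that one dense matrix-vector product serves many iterations.
\end{abstract}

\section{Introduction}

Interior point methods solve a linear program $\min_{Ax=b,\,x\ge0}c^\top x$ with $n$ variables and $d$ constraints in $\tilde O(\sqrt n)$ Newton steps \cite{Ren88,KMY89,MA89}.\footnote{The notation $\tilde O$ suppresses factors polylogarithmic in $n$ and, in this introduction, in the inverse accuracy.} Each step is a linear system, and Karmarkar \cite{Kar84} already saw that consecutive systems can share most of the work. For $d=\Theta(n)$ this led to Vaidya's bound of $\tilde O(n^{2.5})$ \cite{Vai89}, the price of one dense matrix-vector product per step. Cohen, Lee and Song \cite{CLS19} avoided that product by sampling the right-hand side and reached $\tilde O(n^\omega)$ expected time. Van den Brand \cite{Bra20} then obtained the same bound deterministically.

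His proof has since been simplified. The data-structure was reduced to dynamic matrix inversion in \cite{Bra21}, and Lee and Vempala \cite{LV21} gave a self-contained treatment, the simplest we know of. Other work improved a lower-order term \cite{JSWZ21} or treated more general convex programs \cite{LSZ19,JLSZ26}.\footnote{A recent manuscript of Song on linear programming in matrix multiplication time is cited in \cite{SZ26}. We were not able to consult it, so our comparisons do not cover it.} All these solvers measure the deviation $z$ from the central path by $\sum_i\cosh(\lambda z_i)$ with $\lambda=\Theta(\log n)$, or by a close variant. They move against the gradient of this potential, which they can only afford to use approximately. Their analysis must then show that the potential stays bounded in spite of the errors. It is natural to ask: \emph{Can the $\tilde O(n^\omega)$ bound be obtained from a central path analysis as elementary as the textbook one?}

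We give such an analysis, and use it to prove the following form of the main theorem of \cite{Bra20}. Here $\alpha$ is the dual exponent of matrix multiplication (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:main}
Let $\omega>\max\{5/2-\alpha/2,\;13/6\}$ be a constant such that two $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. Consider a feasible linear program $\min_{Ax=b,\,x\ge0}c^\top x$, where $A\in\R^{d\times n}$ has rank $d$ and every feasible point has $\ell_1$-norm at most $R$. Given $0<\delta\le1$, a deterministic algorithm finds in $O(n^\omega\log(n/\delta))$ time a vector $x\ge0$ with
\[
c^\top x\le\min_{Ax'=b,\,x'\ge0}c^\top x'+\delta\|c\|_\infty R
\qquad\text{and}\qquad
\|Ax-b\|_1\le\delta\Big(R\sum_{i,j}|A_{i,j}|+\|b\|_1\Big).
\]
\end{theorem}

\begin{remark}
Since $\alpha>0.31$ \cite{LU18}, we have $5/2-\alpha/2<2.345$. So the theorem applies to the value $\omega\approx2.38$ \cite{Wil12,LeG14} for which the result of \cite{Bra20} is stated. With the recent bounds of \cite{Ope26,Uzn26}, which include $\alpha\ge1/2$, it applies to every $\omega>9/4$. If a multiplication exponent $\omega$ is too small for the hypothesis, we may simply increase it. This gives the time bound
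\[
O\big((n^\omega+n^{2.5-\alpha/2+\xi}+n^{2+1/6+\xi})\log(n/\delta)\big)\qquad\text{for every fixed }\xi>0,
\]
which is the general bound of \cite{Bra20} without its factor $\log^2n$.
\end{remark}

\paragraph{Technical Ideas}
Let $\hat z$ be the deviation $z$ with its entries clipped to $[-\eps,\eps]$. Every iteration removes the excess $z-\hat z$ in full. Once in $K$ iterations we also record $\hat z$, and each of the next $K$ steps removes a $1/K$ fraction of the recorded vector. Each step makes an error of $\ell_2$-norm at most $\eps$, so $\|\hat z\|_2$ stays at most $K\eps$. Hence at most $K^2$ entries are clipped, and during these $K$ steps the right-hand side is a fixed vector plus a sparse one.

This argument (Lemma~\ref{lem:invariant}) replaces the potential, together with the estimates in \cite{Bra20,LV21} on its decrease and on the size and stability of its gradient. It also leaves less for the data-structure to do. The right-hand side is used exactly, and only the vector $x$ is approximated, where \cite{LV21} approximates $x$, $s$ and $z$.

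The other ingredients are known. Gondzio \cite{Gon96} projects the complementarity products onto a box and corrects the outliers. Ai and Zhang \cite{AZ05} bound the $\ell_2$-norm of the amounts by which the products fall below a threshold, and give that part of the direction its own step length. Both do so in order to take longer steps. To our knowledge, what is new here is to freeze the dense part and deduce that the rest is sparse. Our data-structure is a trimmed version of earlier ones. Batching low-rank updates by rectangular multiplication follows \cite{CLS19}. The stored matrix-vector product and the level-dependent thresholds follow \cite{Bra20}, and the binary schedule follows \cite{DLY21,LV21}. The initial point is that of \cite{CLS19}, based on \cite{YTM94}. We prove everything we use, except for the Woodbury identity and standard facts on fast matrix multiplication.

\section{Outline}

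This section only gives intuition. The proof consists of Sections~\ref{sec:prelim}--\ref{sec:path} and Appendix~\ref{app:init}. Operations on vectors are entry-wise throughout.

\subsection{Short Step Central Path Method}

We keep a primal point $x$ and a dual slack $ts$, where $t>0$ is the path parameter. With this normalization the central path is given by $xs=1$, the deviation from it is $z=xs-1$, and the duality gap is about $nt$. A Newton step is asked to change $z$ by some short vector $v$. It does so by computing $P_uv$, where $P_u$ is an orthogonal projection that depends on a scaling vector $u\approx x$. Suppose that $u$ is accurate to within one percent, and that $t$ shrinks by a factor $1-\Theta(1/\sqrt n)$. Then the outcome is
\[
z^\new=z+v+e,\qquad\|e\|_2\le\eps,
\]
for a small constant $\eps$. The textbook choice is $v=-z$, which keeps $\|z\|_2\le\eps$.

\subsection{Projection Maintenance (Details in Section~\ref{sec:proj})}

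Over $K$ steps only $O(K^2)$ entries of $x$ can move by a constant factor. So $u$ needs few changes, and $P_u$ can be maintained by low-rank updates. If $v$ also changed in only $O(K^2)$ entries, we could compute $P_uv$ once in $K$ steps and patch the result in between, in $\tilde O(nK^2)$ time per step. The textbook choice does not allow this, because its $v$ is the negated error of the previous step, a new dense vector each time.

\subsection{Adapting the Central Path Method (Details in Section~\ref{sec:path})}

The step does not need $\|z\|_2$ to be small. It only needs $\|z\|_\infty$ and $\|v\|_2$ to be small. We can therefore let errors accumulate for a while, as long as no single entry grows large. We take
\[
v=-(z-\hat z)-g,
\]
where $g$ is set to $\hat z/K$ in every $K$th iteration and is left unchanged otherwise. The first term controls the $\ell_\infty$-norm of $z$. The second controls the $\ell_2$-norm, and thereby the sparsity of the first. For $K=1$ this is the textbook choice.

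\section{Preliminaries}\label{sec:prelim}

We assume that $n\ge2$ and that $A\in\R^{d\times n}$ has rank $d$. As in \cite{Bra20}, time is the number of arithmetic operations and comparisons.

\paragraph{Notation and Parameters}
For vectors, the expressions $xs$, $x/u$, $|p|$, $z-1$ and $x>0$ are meant entry-wise. We write $U=\diag(u)$ and $\tilde U=\diag(\tilde u)$. Put $\eps=1/100$ and $a=\min\{\alpha,2/3\}$. The hypothesis of Theorem~\ref{thm:main} then gives
\begin{equation}\label{eq:omega}
\omega>5/2-a/2\ge3/2+a.
\end{equation}
Let $N$ and $K$ be the smallest powers of two with $N\ge\sqrt n$ and $K\ge n^{a/2}$. Then $K=N/2^L$ for an integer $0\le L=O(\log n)$. Iterations are numbered $j=0,1,2,\dots$. A \emph{block} consists of $K$ consecutive iterations starting at a multiple of $K$. A \emph{phase} consists of $N$ consecutive iterations starting at a multiple of $N$.

\paragraph{Feasibility}
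For $t>0$, call $(x,s)$ \emph{$t$-feasible} if $x,s>0$, $Ax=b$ and $c-ts\in\im A^\top$. In that case every $x'\ge0$ with $Ax'=b$ satisfies
\begin{equation}\label{eq:gap}
c^\top(x-x')=t\,s^\top(x-x')\le t\,s^\top x.
\end{equation}

\paragraph{Clipping}
Let $B=[-\eps,\eps]^n$. For $z\in\R^n$ define $\hat z\in B$ by $\hat z_i=\max\{-\eps,\min\{\eps,z_i\}\}$. For every $y\in B$ the number $\hat z_i$ lies between $z_i$ and $y_i$, so
\begin{equation}\label{eq:clip}
\|z-\hat z\|_2\le\|z-y\|_2
\qquad\text{and}\qquad
\|\hat z-y\|_2\le\|z-y\|_2 .
\end{equation}

\paragraph{Projections}
For $u>0$ let
\[
H_u=A^\top(AU^2A^\top)^{-1}A\qquad\text{and}\qquad P_u=UH_uU .
\]
Then $P_u$ is the orthogonal projection onto $\im(UA^\top)$, and $I-P_u$ is the one onto $\ker(AU)$.

The Woodbury identity says that if $F$, $\Delta$ and $F+C\Delta C^\top$ are invertible, then so is $G=\Delta^{-1}+C^\top F^{-1}C$, and $(F+C\Delta C^\top)^{-1}=F^{-1}-F^{-1}CG^{-1}C^\top F^{-1}$. Given $u,\tilde u>0$, put
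\[
M=H_{\tilde u},\qquad S=\{i:u_i\ne\tilde u_i\},\qquad\Delta=\diag(u_i^2-\tilde u_i^2)_{i\in S}.
\]
Let $A_S$ and $M_S$ consist of the columns indexed by $S$, and let $M_{S,S}$ be the principal submatrix on $S$. Taking $F=A\tilde U^2A^\top$ and $C=A_S$ gives
\begin{equation}\label{eq:woodbury}
H_u=M-M_S(\Delta^{-1}+M_{S,S})^{-1}M_S^\top ,
\end{equation}
where the last term is zero if $S$ is empty.

\paragraph{Fast Matrix Multiplication}
A non-singular $k\times k$ matrix can be inverted in $O(k^\omega)$ time \cite{BH74}. The dual exponent $\alpha$ is the largest number such that, for every $\xi>0$, an $m\times\lceil m^\alpha\rceil$ matrix can be multiplied by an $\lceil m^\alpha\rceil\times m$ matrix with $O(m^{2+\xi})$ operations. Such algorithms may be taken to be bilinear, so they remain valid when the entries are themselves square matrices (see \cite{BCS97}). We need the following standard interpolation \cite{LR83,HP98}.

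\begin{lemma}\label{lem:rect}
There is a constant $\beta\in(1/2,1]$ such that, for $n^a\le k\le n$, an $n\times k$ matrix can be multiplied by a $k\times n$ matrix in $O(n^\omega(k/n)^\beta)$ time.
\end{lemma}

\begin{proof}
By \eqref{eq:omega} we can choose $\beta\in(1/2,1]$ with $\xi:=\omega-2-\beta(1-a)>0$. Let $m=\lfloor(n/k)^{1/(1-a)}\rfloor$, so that $1\le m\le n$ and $k\le m^a\cdot n/m$. Pad the two matrices with zeros and cut them into square tiles of side $\lceil n/m\rceil$, forming an $m\times\lceil m^a\rceil$ and an $\lceil m^a\rceil\times m$ array. Their product takes $O(m^{2+\xi})$ operations on tiles. The time is $O(m^{2+\xi}(n/m)^\omega)=O(n^\omega m^{-\beta(1-a)})=O(n^\omega(k/n)^\beta)$.
\end{proof}

\section{Projection Maintenance}\label{sec:proj}

The solver calls the following data-structure once per iteration. A superscript $(j)$ marks the input and output of call $j$.

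\begin{lemma}\label{lem:ds}
Given $x>0$ and $v\in\R^n$, the procedure \textsc{Update}$(x,v)$ of Algorithm~\ref{alg:ds} returns a vector $u>0$ with $\|x/u-1\|_\infty\le\eps$, together with $P_uv$. The calls of one phase take $O(n^\omega)$ time in total, provided that
\begin{enumerate}
\item[(i)] the vectors $p^{(j)}:=(x^{(j+1)}-x^{(j)})/u^{(j)}$ satisfy $\|p^{(j)}\|_2\le3\eps$, and
\item[(ii)] any two inputs $v$ from the same block differ in at most $2K^2$ entries.
\end{enumerate}
\end{lemma}

We describe the algorithm, check its output, and then bound its cost.

\subsection{Outline of Algorithm~\ref{alg:ds}}

Let $\depth(j)$ be the least $\ell\ge0$ such that $N/2^\ell$ divides $j$, and define the increasing thresholds
\[
\tau_\ell=\eps\cdot\frac{\ell}{\ell+1}.
\]
Call $j$ resets the entries of $u$ whose error exceeds $\tau_{\depth(j)}$. Calls of small depth are rare and strict, so they collect the changes into large batches. At the start of each block we store $H_u$ and $H_uUv$, and the calls of the block are answered from these.

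\begin{algorithm}[h]
\caption{Projection maintenance. The variables $u,\tilde u,\tilde v,M,w$ persist; initially $u=\one$.}\label{alg:ds}
\begin{algorithmic}[1]
\Procedure{Update}{$x,v$}\Comment{call number $j$}
\State $u_i\gets x_i$ for all $i$ with $|x_i/u_i-1|>\tau_{\depth(j)}$\label{line:reset}
\If{$K$ divides $j$}
  \State $M\gets H_u$, computed from the definition if $N$ divides $j$, and by \eqref{eq:woodbury} otherwise\label{line:M}
  \State $\tilde u\gets u$, \quad $\tilde v\gets v$, \quad $w\gets MUv$\label{line:w}
\EndIf
\State Form $S$ and $\Delta$ from $u$ and $\tilde u$ as in \eqref{eq:woodbury}
\State $q\gets U\big(w+M(Uv-\tilde U\tilde v)-M_S(\Delta^{-1}+M_{S,S})^{-1}M_S^\top Uv\big)$\label{line:q}
\State \Return $(u,q)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

After line~\ref{line:reset} we have $u>0$ and $\|x/u-1\|_\infty\le\tau_{\depth(j)}\le\eps$. Lines \ref{line:M} and \ref{line:w} maintain $M=H_{\tilde u}$ and $w=M\tilde U\tilde v$. The first two terms inside the brackets in line~\ref{line:q} therefore add up to $MUv$, and \eqref{eq:woodbury} gives $q=UH_uUv=P_uv$. This proves the first claim of Lemma~\ref{lem:ds}, without using (i) or (ii).

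\subsection{Complexity}

We now assume (i) and (ii), and begin by counting the changes to $u$.

\begin{lemma}\label{lem:count}
Let $0\le\ell\le L$. The calls strictly between two consecutive multiples of $N/2^\ell$ together change at most $k_\ell:=9(\ell+2)^4(N/2^\ell)^2$ distinct entries of $u$.
\end{lemma}

\begin{proof}
Let $j_0<j_1$ be the two multiples. Call $j_0$ has depth at most $\ell$, so it leaves $|x_i/u_i-1|\le\tau_\ell$ for all $i$. The calls in between have depth at least $\ell+1$, so they change $u_i$ only if $|x_i/u_i-1|>\tau_{\ell+1}$. Until this first happens, $x_i/u_i$ changes by exactly $p_i^{(j)}$ from call $j$ to call $j+1$. Put $y=\sum_{j=j_0}^{j_1-2}|p^{(j)}|$. Then every changed entry has
\[
y_i>\tau_{\ell+1}-\tau_\ell\ge\eps/(\ell+2)^2 .
\]
Since $\|y\|_2\le3\eps N/2^\ell$ by (i), there are at most $k_\ell$ such entries.
\end{proof}

\begin{proof}[Proof of the time bound in Lemma~\ref{lem:ds}]
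We first consider everything except line~\ref{line:M}. In line~\ref{line:q} we have $|S|\le k_L=\tilde O(n^a)$ by Lemma~\ref{lem:count}. By (ii), the vector $Uv-\tilde U\tilde v$ has at most $|S|+2K^2=\tilde O(n^a)$ non-zero entries. So this line takes $\tilde O(n^{a\omega})$ time for the inverse and $\tilde O(n^{1+a})$ time for the products, evaluated from right to left. Line~\ref{line:w} takes $O(n^2)$ time once per block, and the other lines take $O(n)$ time. Over a phase this sums to
\[
\tilde O\big(n^{1/2+a\omega}+n^{3/2+a}+n^{5/2-a/2}\big).
\]
All three exponents are smaller than $\omega$: the first because $a\le2/3$ and $\omega>2$, the others by \eqref{eq:omega}.

Line~\ref{line:M} is executed by the calls of depth at most $L$. A phase has one call of depth $0$, which costs $O(n^\omega)$. For $0\le\ell<L$ it has $2^\ell$ calls of depth $\ell+1$. If $j$ is one of these, then $\tilde u$ was set in call $j-K$, and none of $j-K+1,\dots,j$ is a multiple of $N/2^\ell$. By Lemma~\ref{lem:count}, formula \eqref{eq:woodbury} is thus applied with $|S|\le k:=\min\{k_\ell,n\}$. Note that $k\ge n^a$, as $k_\ell\ge K^2$. The inverse costs $O(k^\omega)$, and after padding both products are covered by Lemma~\ref{lem:rect}. So the update takes $O(n^\omega(k_\ell/n)^\beta)$ time. Since $N^2\le4n$ and $1/2<\beta\le1$,
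\[
\sum_{\ell=0}^{L-1}2^\ell\,n^\omega(k_\ell/n)^\beta
\le36\,n^\omega\sum_{\ell\ge0}(\ell+2)^4\,2^{(1-2\beta)\ell}=O(n^\omega).\qedhere
\]
\end{proof}

\section{Central Path Method}\label{sec:path}

Algorithm~\ref{alg:path} is the main loop of the solver. We analyze a single step, then show that the iterates stay near the central path, and finally prove Theorem~\ref{thm:main}.

\begin{algorithm}[h]
\caption{Following the central path from a $1$-feasible pair $(x,s)$ with $\|xs-1\|_2\le\eps$}\label{alg:path}
\begin{algorithmic}[1]
\State $h\gets\eps/(2N)$
\For{$j=0,1,2,\dots$}
  \State $z\gets xs-1$, and let $\hat z$ be $z$ clipped to $[-\eps,\eps]^n$
  \State \textbf{if} $K$ divides $j$ \textbf{then} $g\gets\hat z/K$
  \State $v\gets\hat z-z-g$
  \State $(u,q)\gets\textsc{Update}(x,v)$, \quad $p\gets v-q$\Comment{$q=P_uv$ and $p=(I-P_u)v$}\label{line:project}
  \State $x\gets x+up$, \quad $s\gets(1+h)s+q/u$\label{line:move}
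\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Bounding the error per iteration}

\begin{lemma}\label{lem:step}
Let $(x,s)$ be $t$-feasible with $\|xs-1\|_\infty\le3\eps$, and let $\|v\|_2\le3\eps$. Then lines \ref{line:project} and \ref{line:move} of Algorithm~\ref{alg:path} produce a $\frac{t}{1+h}$-feasible pair $(x^\new,s^\new)$ with
\[
x^\new s^\new=xs+v+e,\qquad\|e\|_2\le\eps .
\]
\end{lemma}

\begin{proof}
Since $AUp=0$ and $q/u\in\im A^\top$, we have $Ax^\new=b$ and $c-\frac t{1+h}s^\new\in\im A^\top$. As $p$ and $q$ are orthogonal projections of $v$, both have $\ell_2$-norm at most $3\eps=0.03$. Together with $\|x/u-1\|_\infty\le0.01$ from Lemma~\ref{lem:ds}, this gives
\[
x^\new/u=x/u+p\in[0.96,\,1.04]^n
\qquad\text{and}\qquad
su=\frac{xs}{x/u}\in[0.95,\,1.05]^n .
\]
In particular $x^\new>0$ and $s^\new u=(1+h)su+q>0$, which proves feasibility. Next,
\[
x^\new s^\new-xs=x^\new(s^\new-s)+s(x^\new-x)=h\,x^\new s+(x^\new/u)\,q+(su)\,p .
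\]
Subtracting $v=q+p$ leaves $e=h\,x^\new s+(x^\new/u-1)\,q+(su-1)\,p$. The entries of $x^\new s=(x^\new/u)(su)$ lie in $[0,1.1]$, and $h\sqrt n\le\eps/2$. Hence
\[
\|e\|_2\le0.55\,\eps+0.04\cdot3\eps+0.05\cdot3\eps\le\eps .\qedhere
\]
\end{proof}

\subsection{Maintaining \texorpdfstring{$xs\approx1$}{xs close to 1}}

\begin{lemma}\label{lem:invariant}
At the start of iteration $j$ of Algorithm~\ref{alg:path}, the pair $(x,s)$ is $(1+h)^{-j}$-feasible, and $z=xs-1$ satisfies
\begin{equation}\label{eq:invariant}
\|z-\hat z\|_2\le2\eps\qquad\text{and}\qquad\|\hat z\|_2\le K\eps .
\end{equation}
Moreover, $\|z\|_\infty\le3\eps$ and $\|v\|_2\le3\eps$ in every iteration.
\end{lemma}

\begin{proof}
The input is $1$-feasible and satisfies \eqref{eq:invariant}. Suppose that feasibility and \eqref{eq:invariant} hold at the start of some block. Then the vector $g$ of this block has $\|g\|_2\le\eps$ and $Kg\in B$. We show by induction that after $r=0,\dots,K$ iterations of the block, the pair is feasible as claimed and
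\begin{equation}\label{eq:block}
\|z-\hat z\|_2\le2\eps\qquad\text{and}\qquad\|\hat z-(K-r)g\|_2\le r\eps .
\end{equation}
This implies $\|\hat z\|_2\le(K-r)\eps+r\eps=K\eps$, so \eqref{eq:invariant} then holds throughout the block and at the start of the next one.

For $r=0$ we have $\hat z=Kg$, so \eqref{eq:block} holds. Assume it for some $r<K$. Then $\|z\|_\infty\le\eps+\|z-\hat z\|_2\le3\eps$ and $\|v\|_2\le\|z-\hat z\|_2+\|g\|_2\le3\eps$. Lemma~\ref{lem:step} gives feasibility of the next pair, and
\[
z^\new=z+v+e=\hat z-g+e,\qquad\|e\|_2\le\eps .
\]
Both $\hat z$ and $(K-r-1)g$ lie in $B$, so \eqref{eq:clip} yields
\begin{align*}
\|z^\new-\hat z^\new\|_2&\le\|z^\new-\hat z\|_2=\|e-g\|_2\le2\eps,\\
\|\hat z^\new-(K-r-1)g\|_2&\le\|z^\new-(K-r-1)g\|_2=\|\hat z-(K-r)g+e\|_2\le(r+1)\eps .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\eps\delta/(n+3)$. Lemma~\ref{lem:init} provides a linear program with $n+2$ variables and a valid starting pair for Algorithm~\ref{alg:path}. We run the algorithm on this program, with $N$ and $K$ chosen for $n+2$ variables. We stop after $T$ phases, where $T=O(\log(n/\delta))$ is the least integer with $2(n+2)(1+\eps/2)^{-T}\le\gamma^2$.

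\paragraph{Correctness}
By Lemma~\ref{lem:invariant}, the final pair is $t$-feasible for $t=(1+h)^{-NT}\le(1+\eps/2)^{-T}$, and it has $s^\top x\le(1+3\eps)(n+2)$. By \eqref{eq:gap}, the cost of $x$ is within $\gamma^2$ of the optimum. Lemma~\ref{lem:init} turns $x$ into the required vector.

\paragraph{Complexity}
Condition (i) of Lemma~\ref{lem:ds} holds because $\|p\|_2\le\|v\|_2\le3\eps$. For (ii), note that $z_i\ne\hat z_i$ implies $|\hat z_i|=\eps$. As $\|\hat z\|_2\le K\eps$, this happens for at most $K^2$ indices. So $v$ differs from $-g$ in at most $K^2$ entries, and $g$ is fixed during a block, which gives (ii). Each phase therefore spends $O(n^\omega)$ time in \textsc{Update} and $O(nN)$ time elsewhere. The total is $O(n^\omega\log(n/\delta))$.
\end{proof}

\section{Open Problems}

Soft-max potentials are also used in the solvers for empirical risk minimization \cite{LSZ19,JLSZ26} and for programs of small treewidth \cite{DLY21}. The induction in Lemma~\ref{lem:invariant} needs little more than the relation $z^\new=z+v+e$, but in those settings the deviation is measured in norms that move with the iterate. Can clipping replace the potential there as well?

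\appendix
\section{The Initial Point}\label{app:init}

The following construction is from \cite{CLS19,YTM94}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:init}
Take a linear program and $\delta$ as in Theorem~\ref{thm:main}, and let $\gamma=\eps\delta/(n+3)$. In $O(n^2)$ time we can construct a linear program with $n+2$ variables and $d+1$ linearly independent constraints, and a $1$-feasible pair $(\bar x,\bar s)$ for it with $\|\bar x\bar s-1\|_2\le\eps$. Any feasible point of the new program whose cost is within $\gamma^2$ of the optimum yields, in $O(n)$ time, a vector as required by Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We may assume $R>0$, since otherwise $x=0$ is optimal. Dividing $b$ and $x$ by $R$, we may assume $R=1$. We may also scale $c$ to $\|c\|_\infty=1$, unless $c=0$, in which case the bound on the cost is trivial and the rest of the proof is unchanged. Define
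\[
\bar A=\begin{pmatrix}A&0&b-A\one\\ \one^\top&1&0\end{pmatrix},\quad
\bar b=\begin{pmatrix}b\\ n+1\end{pmatrix},\quad
\bar c=\begin{pmatrix}\gamma c\\0\\1\end{pmatrix},\quad
\bar x=\begin{pmatrix}\one\\1\\1\end{pmatrix},\quad
\bar s=\begin{pmatrix}\one+\gamma c\\1\\1\end{pmatrix}.
\]
Then $\bar A$ has rank $d+1$, $\bar A\bar x=\bar b$, and $(\bar s-\bar c)^\top$ is the last row of $\bar A$. So $(\bar x,\bar s)$ is $1$-feasible, and $\|\bar x\bar s-1\|_2\le\gamma\sqrt n\le\eps$.

Let $x^*$ be optimal for the original program. Then $(x^*,\,n+1-\|x^*\|_1,\,0)$ is feasible for the new one. Thus a feasible point $(x,\sigma,\theta)$ within $\gamma^2$ of the new optimum satisfies
\[
\gamma c^\top x+\theta\le\gamma c^\top x^*+\gamma^2 .
\]
Since $\theta\ge0$, we get $c^\top x\le c^\top x^*+\gamma\le c^\top x^*+\delta$. Since $\|x\|_1\le n+1$ and $\|x^*\|_1\le1$, we also get $\theta\le\gamma(n+3)\le\delta$. Finally $Ax-b=\theta(A\one-b)$, so $\|Ax-b\|_1\le\delta(\sum_{i,j}|A_{i,j}|+\|b\|_1)$.
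\end{proof}

\end{document}
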